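\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\W{\mathbb W}
\def\d{\mathrm d}\def\e{\mathrm e}\def\EE{\mathscr E}\def\HS{\mathrm{HS}}
\def\K{\mathcal K}\def\cS{\mathcal S}\def\cB{\mathcal B}\def\V{\mathscr V}
\def\ls{\lesssim}\def\gs{\gtrsim}
\title{\bf The Optimal Wasserstein Convergence Exponent for Empirical Measures of Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
F.-Y. Wang bounded the $p$-Wasserstein distance between the empirical measure of a subordinate Markov process and its invariant measure, assuming exponential ergodicity together with gradient and trace bounds for a reference diffusion. We determine the optimal convergence exponent under these assumptions, for every $p\ge2$. For $p>2$ it is the minimum of four explicit numbers, and it is strictly larger than the known exponent unless the latter is already $1/2$. The bound is sharp up to a constant when $p=2$, and for non-critical parameters when $p>2$. Subordinate stable like processes serve as an illustration.
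\end{abstract}

\section{Introduction}

The aim of this paper is to find the best form of the general theorem of Wang \cite{W} on the Wasserstein convergence of empirical measures.

\subsection{Earlier results and the remaining problem}

Let $\mu_t$ be the empirical measure of an ergodic Markov process with invariant measure $\mu$. For elliptic diffusions on a compact $n$-dimensional manifold with $n\ge5$, the order of $\E[\W_2(\mu_t,\mu)^2]$ is $t^{-2/(n-2)}$ \cite{WZ}. Subordinations are treated in \cite{WW}, and diffusions with general $p$ in \cite{WWZ}; see \cite{W'} for a survey. In these works the symmetric part of the underlying diffusion determines the distance.

Wang \cite{W} removed this link. The geometry is described by a reference diffusion, with a gradient exponent $\beta$ and a dimension $d$. The process under study is an arbitrary exponentially ergodic one, whose heat kernel has a dimension $d'\le\infty$, subordinated with index $\alpha$. His main result is
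\begin{equation}\label{old}
\E^\mu[\W_p(\mu_t,\mu)^2]\le c\,t^{-\frac1{1\vee(2K-1)}},\qquad K:=\beta+\frac d8\Big[1+\Big(1-\frac{4\alpha}{d'}\Big)^+\Big],
\end{equation}
with additional logarithms in borderline cases. This estimate deteriorates quickly with $p$: on a compact manifold with $d'=\infty$ and $n(p-1)>2$, it gives $t^{-2/(n(p-1))}$.

On $\R^n$, Schilling, Wang, Wu and Zhu \cite{SWWZ} and Pag\`es and Panloup \cite{PP} recently obtained other bounds by the method of \cite{FG}. Their exponent for $\W_p$ is at most $\frac1{2p}\wedge\frac1n$, and they do not use the short time smoothing of the process. To our knowledge, the best exponent under the assumptions of \cite{W} was not known. We compute it.

\subsection{Ideas of the proof}

The proof of \eqref{old} follows \cite{AST,L}: one regularizes $\mu_t$ and bounds $\W_p$ by a negative Sobolev norm. When $p>2$, the gradient assumption then charges all the fluctuations as if they were concentrated at one place. A Riesz transform bound, as in \cite{WWZ}, would avoid this loss, but it is not among the assumptions.

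We work instead with the random Kantorovich potential $u$. First, we show that $|\nabla u|$ can be bounded by a power of a $1$-Lipschitz function. Next, the law of $u$ defines deterministic pseudo-metrics on the state space, and we build partitions for these rather than for the given distance. No volume doubling is needed. Finally, we split the empirical measure according to the time scales of the process, after spreading out the mass that it leaves in regions where it is slow.

Multiscale partitions are classical here \cite{DSS,BL,FG}. Adapting them to the function being approximated goes back to \cite{BS}, and the use of the law of a maximizer is in the spirit of Fernique's functional, see \cite{vH}.

\subsection{Plan of the paper}

Section 2 states the upper bound (Theorem \ref{T1}) and its optimality (Theorem \ref{T2}). They are proved in Sections 3 and 4. Section 5 contains the application.

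\section{Framework and main results}

\subsection{The two processes}

We use the setting of \cite{W}, with its standing conventions made explicit. Let $(M,\rho)$ be a Polish length space and $\mu$ a probability measure with full support. Write $\|\cdot\|_q$ for the norm of $L^q(\mu)$, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm on $L^2(\mu)$.

Let $X_t$ be a Markov process with c\`adl\`ag paths, semigroup $P_t$ and invariant measure $\mu$. For $\alpha\in[0,1]$, let ${\bf B}^\alpha$ be the class of Bernstein functions with $B(0)=0$ and $\liminf_{r\to\infty}r^{-\alpha}B(r)>0$. Given $B\in{\bf B}^\alpha$, take an independent subordinator with $\E\e^{-rS_t^B}=\e^{-tB(r)}$, and set
$$X_t^B:=X_{S_t^B},\qquad \mu_t^B:=\frac1t\int_0^t\delta_{X_a^B}\,\d a.$$

The reference process $\hat X_t$ is an irreducible $\mu$-symmetric diffusion, with semigroup $\hat P_t$, generator $\hat L$ and Dirichlet form $\hat\EE$. Bounded Lipschitz functions are dense in the domain of $\hat\EE$, and for them the square field equals $|\nabla f|^2$ a.e., where $|\nabla f|$ is the local Lipschitz constant for $\rho$. The assumption of \cite{W} is the following.

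\begin{enumerate}\item[$(A_1)$] {\it Let $p\in[2,\infty)$. The semigroup $\hat P_r$ has a heat kernel $\hat p_r$, and for some $\beta,\lambda,d,k>0$,
\begin{align}
&\|\nabla\hat P_r\|_{2\to p}\le k\e^{-\lambda r}r^{-\beta},\quad r>0,\label{A1}\\
&\E^\mu[\rho(\hat X_0,\hat X_r)^p]\le(kr)^{p/2},\quad r\in(0,1],\label{A2}\\
&\int_M\hat p_r(x,x)\mu(\d x)\le k(1\wedge r)^{-d/2},\quad r>0,\label{A3}\\
&\|P_r-\mu\|_{2\to2}\le k\e^{-\lambda r},\quad r\ge0.\label{A4}
\end{align}}
\end{enumerate}
Moreover, let $d'\in(0,\infty]$ be such that
\begin{equation}\label{A5}
\|P_r\|_\HS^2\le k(1\wedge r)^{-d'/2},\quad r>0,
\end{equation}
where $d'=\infty$ means that nothing is assumed.

\subsection{Main results}

Let $\theta:=1\wedge\frac{2\alpha}{d'}$. For $p>2$, define $D$ by
$$\beta=\frac12+\frac{D(p-2)}{4p}.$$
We assume $D>0$ and $d\le D$. This is no loss: $\beta$ can always be increased, and \eqref{A1} implies \eqref{A3} with $D$ in place of $d$, by Lemma \ref{L1} below. On a compact $n$-dimensional manifold, $d=D=n$. With $1/0=\infty$, put
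$$\gamma_1:=\frac12,\qquad\gamma_2:=\frac1p+\frac1D,\qquad\gamma_3:=\frac{p+D-d}{p(D-\theta d)},\qquad\gamma_4:=\frac1{d(1-\theta)},$$
$$\gamma:=\begin{cases}\gamma_1\wedge\gamma_4,&\text{if }p=2,\\ \gamma_1\wedge\gamma_2\wedge\gamma_3\wedge\gamma_4,&\text{if }p>2.\end{cases}$$
We call the parameters \emph{critical} if at least two terms attain this minimum. When $d=D$, the terms $\gamma_3$ and $\gamma_4$ coincide and are counted once. Let
$$\xi_t:=\begin{cases}t^{-2\gamma},&\text{in the non-critical case},\\ t^{-1}\log(2+t),&\text{in the critical case with }p=2,\\ t^{-2\gamma}[\log(2+t)]^{8+4/D},&\text{in the critical case with }p>2.\end{cases}$$

\begin{thm}\label{T1}
Assume $(A_1)$ and \eqref{A5}, and let $B\in{\bf B}^\alpha$. There is a constant $c$, depending only on $p,\beta,d,d',k,\lambda,\alpha$ and $B$, such that
\begin{equation}\label{main}
\big(\E^\mu[\W_p(\mu_t^B,\mu)^p]\big)^{2/p}\le c\,\xi_t,\qquad t\ge2.
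\end{equation}
If $X_1^B$ started at $x$ has density $p_1^B(x,\cdot)$ with respect to $\mu$, then for $q\in[1,p]$ and $t\ge3$,
\begin{equation}\label{start}
\E^x[\W_p(\mu_t^B,\mu)^q]\le c\|p_1^B(x,\cdot)\|_{\frac p{p-q}}\,\xi_t^{q/2}
+c1_{\{p=2\}}\E^x\Big[\Big(\frac1t\int_0^1\mu\big(\rho(X_a^B,\cdot)^2\big)\d a\Big)^{q/2}\Big].
\end{equation}
Condition \eqref{A2} is not needed when $p>2$.
\end{thm}

A \emph{model} is a space $(M,\rho,\mu)$ with two processes $X,\hat X$ satisfying $(A_1)$ and \eqref{A5}.

\begin{thm}\label{T2}
Let $p\ge2$, $\beta\ge\frac12$, $d\ge1$, $d'\in(0,\infty]$ and $\alpha\in[0,1]$, with $d\le D$ if $p>2$. There exist $B\in{\bf B}^\alpha$ and $k,\lambda,c>0$ for which the following hold.
\begin{enumerate}
\item[$(1)$] For each $t\ge2$, some model with these constants satisfies $\E^\mu[\W_p(\mu_t^B,\mu)^2]\ge ct^{-2\gamma}$. If $p=2$, the right side can be replaced by $c\xi_t$.
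\item[$(2)$] Some fixed model satisfies $\E^\mu[\W_p(\mu_t^B,\mu)^2]\ge ct^{-2\gamma}[\log(2+t)]^{-1/c}$ for all $t\ge2$.
\end{enumerate}
\end{thm}

Thus $\gamma$ is the optimal exponent, and $\xi_t$ is the exact worst-case order except in the critical case with $p>2$. In that case we do not determine the optimal power of the logarithm.

\paragraph{Remark 2.1.} (1) Let $p>2$. Then $4K-2=D(1-\frac2p)+d\max\{1-\theta,\frac12\}$. If $z=1/\gamma_2\ge2$, then $z=D-zD/p\le D(1-\frac2p)$. If $z=1/\gamma_3\ge2$, then $z=D-\theta d-z(D-d)/p\le D(1-\frac2p)+d(\frac2p-\theta)$. Hence each of $1/\gamma_2,1/\gamma_3,1/\gamma_4$ is smaller than $2$ or smaller than $4K-2$. It follows that $\xi_t=t^{-1}$ when $K\le1$, and that \eqref{main} improves \eqref{old} by a positive power of $t$ whenever $K>1$. It also controls the $p$-th moment instead of the second.

(2) Let $p=2$ and $\beta=\frac12$. Theorem \ref{T1} removes the superfluous logarithms of \cite{W}, and improves the exponent when $d>4$ and $d'<4\alpha$.

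(3) The four exponents correspond to four obstructions. These are the central limit theorem ($\gamma_1$), one trap of mass $1/t$ ($\gamma_2$), many traps of the least possible volume ($\gamma_3$), and traps filling the whole space ($\gamma_4$).

\section{Proof of Theorem \ref{T1}}

Write $Y=X^B$, $\mu_t=\mu_t^B$ and $\E=\E^\mu$, and let $Q_a$ be the semigroup of $Y$. Constants implied by $\ls$ depend only on the quantities listed in the theorem. If $\theta>0$, then
$$\|Q_a\|_\HS^2\le k\E(1\wedge S_a^B)^{-d'/2}\ls1+\int_1^\infty r^{d'/2-1}\e^{-aB(r)}\d r.$$
Also $\|Q_a-\mu\|_{2\to2}\le k\e^{-B(\lambda)a}$. So, for some $c>0$,
\begin{equation}\label{Q}
\|Q_a-\mu\|_{2\to2}\ls\e^{-ca},\qquad \|Q_a-\mu\|_\HS^2\ls(1\wedge a)^{-1/\theta}\e^{-ca}\ \text{ if }\theta>0.
\end{equation}
These are the only properties of $Y$ that we use. If $\theta=1$, a slight decrease of $\theta$ preserves \eqref{Q} and $\xi_t$. We therefore assume $\theta<1$.

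\subsection{The case $p=2$}

Let $\hat\lambda_i,\phi_i$ ($i\ge1$) be the nonzero eigenvalues and the eigenfunctions of $-\hat L$. By \eqref{A1} and \eqref{A3}, $\hat\lambda_i\gs i^{2/d}$. If $\theta>0$, the Cauchy--Schwarz inequality gives $\sum_i|\mu(\phi_iQ_a\phi_i)|\le\|Q_{a/2}-\mu\|_\HS^2$. Hence
$$\sum_{i\le N}\E[\mu_t(\phi_i)^2]\le\frac2t\int_0^\infty\sum_{i\le N}|\mu(\phi_iQ_a\phi_i)|\,\d a\ls\frac{N^{1-\theta}}t,$$
and for $\theta=0$ this follows from the first bound in \eqref{Q}. Ledoux's inequality \cite[Theorem 2]{L}, used as in \cite{W}, states that $\W_2(f\mu,\mu)^2\le4\sum_i\hat\lambda_i^{-1}\mu(f\phi_i)^2$. Apply it to $\mu_t\hat P_r$ and use \eqref{A2}. For $r\le1$ we obtain
$$\E[\W_2(\mu_t,\mu)^2]\ls r+\frac1t\sum_{j\ge0}2^{j(1-\theta-2/d)}\exp(-cr2^{2j/d}).$$
The choice $r=t^{-2\gamma}$ proves \eqref{main} for $p=2$.

\subsection{The reference diffusion and a dual formula}

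From now on $p>2$. Put $p'=\frac p{p-1}$ and $\kappa=\frac12-\frac1p$, so that $D\kappa=2\beta-1$.

We use the Lyons--Zheng decomposition \cite[Section 5.7]{FOT}. For $g$ in the domain of $\hat\EE$, under $\P^\mu$,
\begin{equation}\label{LZ}
g(\hat X_a)-g(\hat X_0)=\tfrac12(N_a+\tilde N_{r-a}-\tilde N_r),\qquad 0\le a\le r.
\end{equation}
Here $N$ is a continuous martingale with bracket $2\int_0^\cdot|\nabla g|^2(\hat X_b)\d b$, and $\tilde N$ is the same functional of the path reversed at time $r$. By the Burkholder--Davis--Gundy (BDG) inequality,
\begin{equation}\label{BDG}
\E\sup_{a\le r}|g(\hat X_a)-g(\hat X_0)|^p\ls r^{p/2}\|\nabla g\|_p^p.
\end{equation}

\begin{lem}\label{L1}
The following assertions hold.
\begin{enumerate}
\item[$(1)$] $\|\hat P_r-\mu\|_{1\to2}\ls r^{-D/4}$, and hence $\hat p_r\ls(1\wedge r)^{-D/2}$.
\item[$(2)$] $\|\hat L\hat P_rg\|_2\le kr^{-\beta}\e^{-\lambda r}\|\nabla g\|_{p'}$ for bounded Lipschitz $g$.
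\item[$(3)$] There is a constant $C_1$ such that $\mu(g\ne0)\le m\le\frac23$ implies $\|\hat P_{C_1m^{2/D}}g\|_2\le0.85\|g\|_2$.
\item[$(4)$] Balls of radius $r$ have measure $\gs1\wedge r^D$, and ${\rm diam}\,M\ls1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{BDG} and \eqref{A1}, $\|\hat P_{2r}-\hat P_r\|_{2\to p}\ls r^{-D\kappa/2}$. Summing over $2^jr$ and taking adjoints gives $\|\hat P_r-\mu\|_{p'\to2}\ls r^{-D\kappa/2}$. We extrapolate as in \cite{C}. For centered $f\in L^2(\mu)$, the number $N=\sup_rr^{D/4}\|\hat P_rf\|_2$ is finite, because \eqref{A1} gives a spectral gap. Moreover
$$\|\hat P_rf\|_2\ls r^{-D\kappa/2}\|f\|_1^{2\kappa}\|\hat P_{r/2}f\|_2^{1-2\kappa}.$$
So $N\ls\|f\|_1^{2\kappa}N^{1-2\kappa}$, which is (1). Assertion (2) is the dual form of \eqref{A1}. Assertion (3) follows from (1), since $\|g\|_1\le\sqrt m\|g\|_2$ and $\sqrt{2/3}<0.85$.

As $\|g\|_2^2-\|\hat P_rg\|_2^2\le2r\hat\EE(g,g)$, assertion (3) implies $\|g\|_2^2\ls m^{2/D}\hat\EE(g,g)$. Let $b_j$ be the measure of the closed ball with center $x$ and radius $r(1+2^{-j})/2$. If $b_0\le\frac23$, linear cutoff functions give $b_{j+1}\ls4^jr^{-2}b_j^{1+2/D}$. If also $b_0\le cr^D$ with $c$ small, then $b_j\le4^{-jD/2}b_0$ by induction, contradicting the full support of $\mu$. Thus $b_0\ge\frac23\wedge cr^D$. In particular, any two balls of a sufficiently large fixed radius intersect.
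\end{proof}

Let $\mathscr U$ be the set of pairs $(u,s)$ of Lipschitz functions such that
$$s\ge0,\qquad s\text{ is $1$-Lipschitz},\qquad|\nabla u|\le p4^ps^{p-1}.$$

\begin{lem}\label{L2}
For every probability measure $\nu$,
$$\W_p(\nu,\mu)^p\ls\sup_{(u,s)\in\mathscr U}\{\nu(u)-\mu(u)-\mu(s^p)\}.$$
\end{lem}

\begin{proof}
As in \cite{GT}, the triangle inequality through $\nu+\mu$ gives
$$2^{1/p}\W_p(\nu,\mu)=\W_p(2\nu,2\mu)\le\W_p(\nu,\mu)+\W_p(\nu+\mu,2\mu).$$
By Kantorovich duality it is therefore enough to bound $(\nu+\mu)(F)-2\mu(f)$, where $F,f$ are bounded continuous and $F(x)-f(y)\le\rho(x,y)^p$. Set
$$u(x)=\inf_y\{f(y)+2^p\rho(x,y)^p\},\qquad s(x)=\inf_z\{(f-F)(z)^{1/p}+\rho(x,z)\}.$$
Then $F\le u\le f$ and $s^p\le f-F$, so that $(\nu+\mu)(F)-2\mu(f)\le\nu(u)-\mu(u)-\mu(s^p)$.

Let $y$ attain the infimum in $u(x)$ up to $\varepsilon$. For any $z$,
$$F(z)-\rho(y,z)^p+2^p\rho(x,y)^p\le f(z)+2^p\rho(x,z)^p+\varepsilon.$$
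Since $\rho(y,z)^p\le2^{p-1}(\rho(x,y)^p+\rho(x,z)^p)$, this implies $\rho(x,y)^p\le3s(x)^p+\varepsilon$. Consequently
$$u(x')-u(x)\le p2^p\rho(x,x')\big(2s(x)+\rho(x,x')\big)^{p-1}.$$
Exchanging $x$ and $x'$ shows that $(u,s)\in\mathscr U$.
\end{proof}

\begin{lem}\label{L3}
Let $(u,s)\in\mathscr U$, $\ell>0$ and $\epsilon\in(0,1]$. Under $\P^\mu$ one can write $u(\hat X_{\ell^2})-u(\hat X_0)=Z_1+Z_2$, with
$$\E Z_1^2\ls\epsilon^{p-2}\ell^p\mu(s^p),\qquad\E|Z_2|^{p'}\ls\epsilon^{-p}\ell^{p'}\mu(s^p).$$
\end{lem}

\begin{proof}
Split both martingales in \eqref{LZ} into the stochastic integrals of $1_{\{s\le\epsilon\ell\}}$ and $1_{\{s>\epsilon\ell\}}$ along the path. The first parts define $Z_1$, and $\E Z_1^2\ls\ell^2\mu(s^{2p-2}1_{\{s\le\epsilon\ell\}})$ gives the first bound. Let $g=(s-\epsilon\ell/2)^+$. Since $s1_{\{s>\epsilon\ell\}}\le2g$, the BDG inequality and \eqref{BDG} yield
$$\E|Z_2|^{p'}\ls\ell^{p'}\E\sup_{a\le\ell^2}g(\hat X_a)^p\ls\ell^{p'}\big\{\mu(s^p)+\ell^p\mu(s\ge\epsilon\ell/2)\big\}.$$
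Markov's inequality finishes the proof.
\end{proof}

\subsection{Partitions for a pseudo-metric}

We identify a finite partition with its conditional expectation operator $\Pi$.

\begin{lem}\label{L4}
Let $\delta$ be a pseudo-metric with $\delta\le L\rho$ for some $L<\infty$. Let $m\in(0,\frac23]$ and $\varepsilon>0$. There exist
\begin{itemize}
\item a finite partition $\Pi$ into cells of measure at least $m$, and a map $\pi:M\to M$ that is constant on each cell,
\item countably many disjoint closed $\delta$-balls $\cB_i=\cB(z_i,R_i)$ of measures $m_i\in(0,m]$, and disjoint measurable sets $A_i$ with $\mu(A_i)\ls m_i$,
\end{itemize}
such that
\begin{equation}\label{P1}
\delta(x,\pi x)\ls\varepsilon+\sum_i(m/m_i)^{\frac1{4D}}R_i1_{A_i}(x).
\end{equation}
The functions $g_i=(R_i-\delta(\cdot,z_i))^+\wedge\frac{R_i}2$ satisfy $\|g_i\|_2^2\asymp R_i^2m_i$. Define $\ell_i$ by $\|\hat P_{\ell_i^2}g_i\|_2=0.9\|g_i\|_2$, and put $\tilde\ell_i=\ell_i(m/m_i)^{1/(2D)}$. Then
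\begin{align}
&\tilde\ell_i\ls m^{1/D},\qquad\sum_{i:\,\tilde\ell_i\ge\ell}\mu(A_i)\ls m\ell^{-d}\quad(\ell>0),\label{P2}\\
&\|g_i\|_2\ls\ell_i^{1-D\kappa}\log(2+m\tilde\ell_i^{-D})\,\|\nabla g_i\|_{p'}.\label{P3}
\end{align}
The constants do not depend on $\delta$, $L$ or $\varepsilon$.
\end{lem}

\begin{proof}
(a) Let $r(x)$ be the least radius with $\mu(\cB(x,r(x)))\ge m$. It is $1$-Lipschitz for $\delta$. Put $\bar r=r+\varepsilon$ and choose points $y_1,y_2,\dots$ successively. Call $x$ available if $\delta(x,y_j)>5\bar r(x)$ for all points chosen so far, and choose an available point at which $\bar r$ is at most twice its infimum over the available points. Then $\delta(y_i,y_j)>2\max\{\bar r(y_i),\bar r(y_j)\}$ for $i\ne j$. So the procedure stops, and the Voronoi cell of $y_j$ contains $\cB(y_j,\bar r(y_j))$. Let $\Pi$ be the Voronoi partition and $\pi$ the corresponding nearest point map. We have $\delta(x,\pi x)\le5\bar r(x)$.

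(b) If $r(z)>0$, the function $R\mapsto R\,\mu(\cB(z,R))^{-1/(4D)}$ is bounded on $(0,r(z))$ by Lemma \ref{L1}(4). Choose $R(z)$ such that its value at $5R(z)<r(z)$ is at least half its supremum. Comparison with the value at $R(z)/2$, and with the values near $r(z)$, gives
$$\mu(\cB(z,5R(z)))\le20^{4D}\mu(\cB(z,R(z)/2)),\qquad r(z)\le10R(z)\Big(\frac m{\mu(\cB(z,R(z)))}\Big)^{\frac1{4D}}.$$
The $5r$-covering lemma provides disjoint balls $\cB_i=\cB(z_i,R_i)$, with $R_i=R(z_i)$, whose fivefold enlargements cover $\{r>0\}$. Partition this set into sets $A_i\subset\cB(z_i,5R_i)$. On $A_i$ we have $r\le r(z_i)+5R_i$. This proves \eqref{P1} and the bounds on $\mu(A_i)$ and $\|g_i\|_2$.

(c) By Lemma \ref{L1}(3), $\ell_i$ exists and $\ell_i^2\le C_1m_i^{2/D}$. Hence $\tilde\ell_i\ls m^{1/D}$. The $g_i$ are orthogonal, so \eqref{A3} gives $\#\{i:\ell_i\ge\ell\}\ls\|\hat P_{\ell^2}\|_\HS^2\ls\ell^{-d}$ for $\ell\ls1$. The indices with $m_i\asymp2^{-j}m$ therefore contribute $\ls2^{-j}m\,\ell^{-d}2^{jd/(2D)}$ to the sum in \eqref{P2}. This is summable in $j$, as $d\le D$.

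For \eqref{P3}, integrate Lemma \ref{L1}(2) over $r\in(0,\ell_i^2)$ if $\beta<1$, and over $r\in(\ell_i^2,C_1m_i^{2/D})$ if $\beta\ge1$. In both cases $\|\hat P_rg_i\|_2$ drops by at least $0.05\|g_i\|_2$ on the interval. Finally, $m_i\ell_i^{-D}\le m\tilde\ell_i^{-D}$.
\end{proof}

When $\delta=\rho$, we have $0.19\|g_i\|_2^2\le2\ell_i^2\hat\EE(g_i,g_i)\le2\ell_i^2m_i$, and so $R_i\ls\ell_i$. With $\varepsilon=m^{1/d}$, the lemma then gives
\begin{equation}\label{P4}
\rho(x,\pi x)\ls m^{1/D},\qquad\mu\{x:\rho(x,\pi x)\ge\ell\}\ls m\ell^{-d}.
\end{equation}

\subsection{Decomposition of the empirical measure}

Since $M$ is bounded, we may assume that $t$ is large. Let $\V=\{2^{-j}/t:0\le j\le J\}$, where $J\ge0$ is the least integer with $v_0:=2^{-J}/t\le t^{-1/(1-\theta)}$. For $v\in\V$, put $n_v=(tv)^{-1/\theta}$ if $\theta>0$, and $n_v=t$ if $\theta=0$. Note that $n_{v_0}\asymp1/v_0$. The cost of the space scale $\ell$ and the time scale $tv$ will be
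$$\Psi(\ell,v):=\ell^pv\,(n_v\wedge\ell^{-d})\,(1\wedge v\ell^{-D})^{\kappa p}.$$
Sums over $\ell$ run over dyadic numbers $\ell\ls1$.

\begin{lem}\label{L5}
We have $\Psi\ls t^{-p\gamma}$. There are $\ell_*,v_*>0$, with $\ell_*=1$ or $\ell_*^D\le v_*$, such that the function $\omega(\ell,v)=1+|\log(\ell/\ell_*)|+|\log(v/v_*)|$ satisfies
$$\Sigma:=1+\sum_{v\in\V}\sum_\ell\omega(\ell,v)^{2+2/D}\big(t^{p\gamma}\Psi(\ell,v)\big)^{\frac1{2p}}\ls t^\gamma\sqrt{\xi_t}.$$
\end{lem}

\begin{proof}
Write $\ell=t^{-x}$ and $v=t^{-y}$. Up to constant factors in $\ell$ and $v$, the domain is $x\ge0$, $1\le y\le\frac1{1-\theta}$. For $\theta>0$, we have $\Psi=t^{-G}$ with
$$G(x,y)=px+y-\min\{(y-1)/\theta,\,xd\}+\kappa p(y-Dx)^+.$$
This function is convex, piecewise affine and coercive. At the vertices
$$(0,1),\qquad\Big(\frac1D,1\Big),\qquad\frac{(1,D)}{D-\theta d},\qquad\frac{(1/d,1)}{1-\theta}$$
it takes the values $p\gamma_1,\dots,p\gamma_4$. The other vertices are $(0,1)/(1-\theta)$ and, if $d<D$, $(1/D,1)/(1-\theta)$. There $G$ exceeds $p\gamma_1$ and $p\gamma_3$ respectively. For $\theta=0$ the domain is a half-line, and $(y-1)/\theta$ is replaced by $1$. The vertices are then the first, third and fourth listed points, with the same values, and $\gamma_2>\gamma_3$.

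Thus $\min G=p\gamma$. Let $(\ell_*,v_*)$ correspond to a minimizing vertex. In the non-critical case the minimizer is unique. So $G-p\gamma$ is at least a positive multiple of the distance to it, and $\Sigma\ls1$. In the critical case, $O(\log^2t)$ terms have $x\le C$, and each is $O((\log t)^{2+2/D})$. For large $C$, the other terms decay geometrically.
\end{proof}

Let $U=\int_0^\infty\e^{-a}Q_a\,\d a$. The next lemma spreads out the mass in the slow regions.

\begin{lem}\label{L6}
There is a Markov kernel $\K$ with $\mu\K=\mu$ such that
\begin{equation}\label{K1}
\iint\rho(x,y)^p\K(x,\d y)\mu(\d x)\ls\xi_t^{p/2},
\end{equation}
and such that $\K f\ls1/v_0$ and $\|U\K f\|_\infty\ls t$ for every probability density $f$.
\end{lem}

\begin{proof}
(a) If $\theta>0$, let $q_a$ be the kernel of $Q_a$ and put
$$\Lambda_v(x)=\int_{tv}^\infty\e^{-a}\big(\|q_{a/2}(x,\cdot)\|_2^2+\|q_{a/2}(\cdot,x)\|_2^2\big)\d a.$$
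By \eqref{Q}, $\mu(\Lambda_v)\ls tvn_v$. Assign to $x$ the least $v\in\V$ with $\Lambda_v(x)\le t$, or $v=1/t$ if there is none. Let $E_v$ be the set of points assigned $v$. If $\theta=0$, let $E_{1/t}=M$. Markov's inequality and $v_0n_{v_0}\asymp1$ give $\mu(E_v)\ls vn_v$. We claim that for bounded $g\ge0$ vanishing outside $E_v$,
\begin{equation}\label{K2}
\|Ug\|_\infty\le tv\|g\|_\infty+t\mu(g).
\end{equation}
This is trivial for $v=1/t$. For smaller $v$, the Cauchy--Schwarz inequality gives $\int_{tv}^\infty\e^{-a}q_a(x,y)\d a\le t$ a.e. on $E_v\times E_v$. So the bound holds on $E_v$, and it extends to $M$ by the maximum principle. Indeed, the resolvent equation gives $\|Ug\|_\infty\le\frac b{1+b}\|Ug+g/b\|_\infty$ for $b>0$. Thus the essential supremum of $Ug+g/b$ is that over $E_v$, and we let $b\to\infty$.

(b) Put $\omega_v=1+|\log(v/v_*)|$ and $\bar v=\omega_v^2v$. Take $\Pi^v,\pi^v$ as in \eqref{P4} with $m=\bar v$. Define a symmetric kernel $\K_v$ as follows. From $x$, draw $y$ with law $\Pi^v(x,\cdot)$; move to $y$ if $x\in E_v$ or $y\in E_v$, and stay at $x$ otherwise. Let $\K=\K_{1/t}\K_{1/(2t)}\cdots\K_{v_0}$.

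For a probability density $g$, we have $\K_vg\le g+1/\bar v$ everywhere, and $\K_vg\le1/\bar v$ on $E_v$. Hence $\K f\le\sum_{v'\ge v}1/\bar v'\ls1/\bar v$ on $E_v$. In particular $\K f\ls1/v_0$. Summing \eqref{K2} over $v$ gives $\|U\K f\|_\infty\ls t\sum_v\omega_v^{-2}+t\ls t$.

(c) By \eqref{P4} and $\mu(E_v)\ls vn_v$,
\begin{align*}
\iint\rho(x,y)^p\K_v(x,\d y)\mu(\d x)&\ls\int\rho(x,\pi^vx)^p(1_{E_v}+\Pi^v1_{E_v})(x)\mu(\d x)\\
&\ls\sum_{\ell\ls\bar v^{1/D}}\ell^p(vn_v\wedge\bar v\ell^{-d})\ls\omega_v^{2+2p/D}\sum_{\ell\le v^{1/D}}\Psi(\ell,v).
\end{align*}
Each $\K_v$ preserves $\mu$. So Minkowski's inequality and Lemma \ref{L5} prove \eqref{K1}.
\end{proof}

\begin{lem}\label{L7}
The density of $\mu_t\K-\mu$ can be written as $\sum_{v\in\V}\zeta_v$, where the $\zeta_v$ are bounded random functions with $\mu(\zeta_v)=0$ and the following property. Let $\cS$ be a deterministic Markov operator that preserves $\mu$ and has a kernel bounded by $1/m$. Put $\eta=1\wedge(v/m)$. Then there is a deterministic function $w\ge0$ with
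$$w\ls\eta,\qquad\mu(w)\ls v\,(n_v\wedge\|\cS\|_\HS^2),\qquad\E|\cS\zeta_v(y)|^q\ls w(y)\eta^{q/2-1}\quad(q=2,p).$$
\end{lem}

\begin{proof}
(a) Let $\bar Q_a=\frac1a\int_a^{2a}Q_b\,\d b$. Then
$$I-\mu=(I-\bar Q_{tv_0})+\sum_{v\in\V,\,v<1/t}(\bar Q_{tv}-\bar Q_{2tv})+(\bar Q_1-\mu).$$
Attach the first term to $v_0$, the last to $1/t$, and each of the others to its index. Let $T_v$ be the sum of the terms attached to $v$, and define $\zeta_v$ by $\mu(\zeta_vf)=\mu_t(T_v\K f)$. Let $H_v=\bar Q_{tv}$ for $v>v_0$, and $H_{v_0}=I$. By \eqref{Q} and Lemma \ref{L6}, $\|H_v\K\|_\HS^2\ls n_v$.

Let $f=\cS(y,\cdot)$ be the kernel at $y$, and set $w(y)=v\|H_v\K f\|_2^2$. Then $\mu(w)=v\|H_v\K\cS^*\|_\HS^2$ has the stated bound. Note that
$$\bar Q_a-\bar Q_{2a}=\tfrac12\big[(I-Q_a)+(I-Q_{2a})\big]\bar Q_a.$$
By Minkowski's inequality, it suffices to estimate $\mu_t(G)$ when
$$G=(I-Q_a)g\ \text{ with }tv\le a\le2tv,\qquad\text{or}\qquad G=g-1\ \text{ with }v=1/t.$$
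Here $g=\bar Q_{tv}\K f$, or else $v=v_0$ and $g=\K f$. In every case $\mu(g)=1$, $v\|g\|_2^2\le w(y)$, $g\le1/m$ and $Ug\ls t$. Also $g\ls1/v$, by Lemma \ref{L6} and the inequality $\bar Q_{tv}\K f\ls U\K f/(tv)$. Therefore
$$g\ls\eta/v,\qquad w(y)\ls\eta,\qquad U(g^2)\ls t\eta/v.$$

(b) Let $\tau=t/\lceil t\rceil$ and $Z=\int_0^\tau G(Y_b)\d b$. For $G=(I-Q_a)g$,
$$Z=\int_0^\tau\big[g(Y_{b+a})-Q_ag(Y_b)\big]\d b+\int_0^ag(Y_b)\d b-\int_\tau^{\tau+a}g(Y_b)\d b.$$
Cut the first integral into intervals of length $a$. The even terms are martingale differences, and so are the odd terms. The Burkholder and Cauchy--Schwarz inequalities give
$$\E|Z|^q\ls(tv)^{q/2}\,\E\Big(\int_0^3\varphi(Y_b)\d b\Big)^{q/2},\qquad\varphi=g^2+Q_ag^2.$$
For $G=g-1$ this holds directly, with $\varphi=g^2+\|g\|_2^2$. In both cases $\|U\varphi\|_\infty\ls t\eta/v$. By the Markov property, for integers $j\ge1$,
$$\E\Big(\int_0^3\varphi(Y_b)\d b\Big)^j\le3\,j!\,\mu(\varphi)\big(\e^3\|U\varphi\|_\infty\big)^{j-1}.$$
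Interpolating between consecutive integers, we find $\E|Z|^q\ls t^{q-1}w(y)\eta^{q/2-1}$.

(c) The variable $t\mu_t(G)$ is the sum of $n=\lceil t\rceil$ terms of a stationary centered sequence with marginal law that of $Z$. By \eqref{Q}, its maximal correlation coefficients decay exponentially. For such a sequence, the Rosenthal inequality of Shao \cite{S} bounds the $q$-th moment of the sum by $C\{(n\E Z^2)^{q/2}+n\E|Z|^q\}$, where $C$ depends only on $q$ and the decay. Thus $\E|\mu_t(G)|^q\ls w(y)^{q/2}+w(y)\eta^{q/2-1}$, and $w\ls\eta$ completes the proof.
\end{proof}

\subsection{The case $p>2$}

We finish the proof in five steps. For $a,b\ge0$, write $[a,b]=a^{1/2}b^{1/2}+a^{1/p}b^{1/p'}$.

{\bf (a) Reduction.} Let $(u,s)$ be a random element of $\mathscr U$ that depends on $Y$ and takes finitely many values. Put $\Phi=\E\mu(s^p)$. We shall prove
\begin{equation}\label{goal}
\sum_{v\in\V}\E\mu(\zeta_vu)\ls\Sigma\,[t^{-p\gamma},\Phi].
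\end{equation}
By Young's inequality, this gives $\E\{(\mu_t\K-\mu)(u)-\mu(s^p)\}\ls\Sigma^pt^{-p\gamma}\ls\xi_t^{p/2}$. As $\mu_t\K$ has a bounded density, the supremum in Lemma \ref{L2} may be restricted to a fixed countable subfamily, dense for the norm of $L^1(\mu)\times L^p(\mu)$. Taking maximizers over finite subfamilies and using monotone convergence, we get $\E\W_p(\mu_t\K,\mu)^p\ls\xi_t^{p/2}$. By stationarity, \eqref{K1} bounds $\E\W_p(\mu_t,\mu_t\K)^p$. So \eqref{goal} implies \eqref{main}.

{\bf (b) Small scales.} Fix $v$, and let $h$ be dyadic with $h\le v^{1/D}<2h$. Then
$$\mu(\zeta_vu)=\sum_{\ell<h}\mu\big(\hat P_{\ell^2}\zeta_v\cdot(u-\hat P_{3\ell^2}u)\big)+\mu(u\hat P_{h^2}\zeta_v).$$
By Lemma \ref{L7} and \eqref{A3}, $\E\|\hat P_{\ell^2}\zeta_v\|_q^q\ls v(n_v\wedge\ell^{-d})$ for $q=2,p$. Lemma \ref{L3} with $\epsilon=1$ and H\"older's inequality bound the expectation of the $\ell$-th term by a constant times
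\begin{equation}\label{small}
[\Psi(\ell,v),\Phi]\ls\big(t^{p\gamma}\Psi(\ell,v)\big)^{\frac1{2p}}[t^{-p\gamma},\Phi].
\end{equation}

{\bf (c) Adapted partitions.} Let $m$ run over the numbers $\frac23\,2^{-j}\ge v$, $j\ge0$. Define
$$c_m=h^{-p'}(v/m)^{\kappa p'},\qquad\phi(z)=\min\{h^{-p}z^2,\,c_m|z|^{p'}\},\qquad\delta(x,y)^2=\E\,\phi(u(x)-u(y)).$$
Since $\sqrt\phi$ is concave and increasing in $|z|$, $\delta$ is a deterministic pseudo-metric. It is bounded by a multiple of $\rho$. Let $\Pi_m,\pi_m$ be given by Lemma \ref{L4}.

Put $\cS_m=\Pi_m\cS_{m/2}$, where $\cS_{m/2}=\hat P_{h^2}$ for the smallest $m$. The kernels of $\cS_m$ and $\cS_{m/2}$ are $\ls1/m$, and their squared Hilbert--Schmidt norms are $\ls h^{-d}$. Let $\chi_m=(\cS_{m/2}-\cS_m)\zeta_v$. The partition $\Pi_{2/3}$ is trivial and $\Pi_m\chi_m=0$, so
$$\mu(u\hat P_{h^2}\zeta_v)=\sum_m\mu\big(\chi_m\,(u-u\circ\pi_m)\big).$$

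Fix $m$. By Lemma \ref{L7}, there is a function $w$ with $w\ls v/m$, $h^p\mu(w)\ls\Psi(h,v)$, and
$$\E\chi_m(y)^2\ls w(y),\qquad\E|\chi_m(y)|^p\ls w(y)(v/m)^{\kappa p}.$$
Apply H\"older's inequality separately on the two events determined by which term attains the minimum in $\phi$. This gives
$$\E\big|\chi_m(y)\,(u(y)-u(\pi_my))\big|\ls[h^pw(y),\delta(y,\pi_my)^2].$$
Now insert \eqref{P1}. The term $\varepsilon$ contributes an error that tends to zero with $\varepsilon$. All other bounds are uniform in $\varepsilon$, so we omit it. By H\"older's inequality, a set $I$ of indices contributes at most a constant times $[X_I,\Theta_I]$, where
$$X_I=h^p\sum_{i\in I}\mu(w1_{A_i}),\qquad\Theta_I=\sum_{i\in I}(m/m_i)^{\frac1{2D}}\|g_i\|_2^2.$$
Put $b=\kappa p'(p-2)/(2p-2)>0$ and $L_m=h(m/v)^{b/(2p)}$. We split the indices into
$$I_0=\{i:\tilde\ell_i\le L_m\}\qquad\text{and}\qquad I(\ell)=\{i\notin I_0:\ell<\tilde\ell_i\le2\ell\},\quad\ell\text{ dyadic}.$$

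{\bf (d) The indices in $I_0$.} Consider those with $2^{-j-1}<m_i/m\le2^{-j}$. They satisfy $\ell_i\le L:=2^{-j/(2D)}L_m$. Hence
$$0.19\|g_i\|_2^2\le\|g_i\|_2^2-\|\hat P_{L^2}g_i\|_2^2=\tfrac12\E|g_i(\hat X_{2L^2})-g_i(\hat X_0)|^2.$$
The $g_i$ have disjoint supports, so $\sum_i|g_i(x)-g_i(y)|^2\le2\delta(x,y)^2$. Take $\hat X$ independent of $u$, and apply Lemma \ref{L3} with $\epsilon=(v/m)^{b/(p-2)}$. Since $\phi(Z_1+Z_2)\le2h^{-p}Z_1^2+2c_m|Z_2|^{p'}$, the sum of $\|g_i\|_2^2$ over these indices is at most a constant times
$$\Phi\big\{\epsilon^{p-2}(L/h)^p+\epsilon^{-p}(v/m)^{\kappa p'}(L/h)^{p'}\big\}\ls\Phi\,(v/m)^{b/2}\,2^{-jp'/(2D)}.$$
As $p'>1$, summation over $j$ gives $\Theta_{I_0}\ls(v/m)^{b/2}\Phi$. Also $X_{I_0}\ls\Psi(h,v)$. The contribution of $I_0$, summed over all $m$, is therefore bounded by \eqref{small} with $\ell=h$.

{\bf (e) The indices in $I(\ell)$.} The local Lipschitz constant of $\phi$ at $z$ is at most $2c_m^{1/p'}\phi(z)^{1/p}$. By H\"older's inequality, on the annulus $R_i/2\le\delta(\cdot,z_i)\le R_i$,
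$$|\nabla g_i|\ls R_i^{2/p-1}(c_m\E s^p)^{1/p'},$$
and $|\nabla g_i|=0$ elsewhere. Let $\sigma_i=\int_{\cB_i}\E s^p\,\d\mu$, so that $\sum_i\sigma_i\le\Phi$, and let $l=\log(2+m\ell^{-D})$. Insert the gradient bound into \eqref{P3}, and use $\|g_i\|_2^2\asymp R_i^2m_i$, $1-p'/2=\kappa p'$ and $h^D\asymp v$. We get
$$\|g_i\|_2^2\ls\sigma_i\Big\{l\Big(\frac{\ell_i}h\Big)^{1-D\kappa}\Big(\frac{m_i}m\Big)^\kappa\Big\}^{p'}\ls\sigma_i\Big\{l\Big(\frac\ell h\Big)^{1-D\kappa}\Big(\frac{m_i}m\Big)^{\frac1{2D}+\frac\kappa2}\Big\}^{p'}.$$
Thus $\Theta_{I(\ell)}\ls(l\tau)^{p'}\Phi$, where $\tau=(\ell/h)^{1-D\kappa}$.

By \eqref{P2} and the bounds on $w$, the number $X=X_{I(\ell)}$ satisfies $X\ls h^pv(n_v\wedge\ell^{-d})$. Since $\ell\gs h$, this gives $X\tau^p\ls\Psi(\ell,v)$. Also $X\ls\Psi(h,v)\ls t^{-p\gamma}$. Writing $X\tau^{p'}=X^{1-p'/p}(X\tau^p)^{p'/p}$, we conclude that
$$[X_{I(\ell)},\Theta_{I(\ell)}]\ls l\,\big(t^{p\gamma}\Psi(\ell,v)\big)^{\frac1{2p}}[t^{-p\gamma},\Phi].$$
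If $I(\ell)\ne\emptyset$, then $\ell^D\ls m\le1$ and $v\le m\ls v(\ell/h)^{2p/b}$. So both $l$ and the number of such $m$ are
$$\ls1+\min\{|\log\ell|,\log^+(\ell/h)\}\ls\omega(\ell,v),$$
where we used that $\ell_*=1$ or $\ell_*^D\le v_*$. Summing over $m,\ell,v$, and adding the bounds from (b) and (d), proves \eqref{goal}. Hence \eqref{main} holds.

\subsection{Proof of \eqref{start}}

Write $\mu_t=t^{-1}\nu_0+(1-t^{-1})\nu_1$, where $\nu_0$ and $\nu_1$ are the empirical measures on $[0,1]$ and $[1,t]$. Then
$$\W_p(\mu_t,\mu)\le\W_p(\nu_1,\mu)+\W_p\big(\mu+t^{-1}(\nu_0-\mu),\mu\big).$$
The first term is handled by the Markov property, H\"older's inequality and \eqref{main}. For $p=2$, the square of the second is at most $t^{-1}\iint\rho^2\,\d\nu_0\,\d\mu$.

For $p>2$, take $\Pi$ as in \eqref{P4} with $m=1/t$, and put $h=t^{-1/D}$. Replacing $\nu_0$ by $\nu_0\Pi$ changes the second term by $\ls t^{-\gamma_2}$. The density $\zeta$ of $t^{-1}(\nu_0\Pi-\mu)$ satisfies $|\zeta|\le1$ and $\|\zeta\|_1\le2/t$. For $(u,s)\in\mathscr U$, apply Lemma \ref{L3} to $u-\hat P_{h^2}u$ and Lemma \ref{L1}(2) to $\hat P_{h^2}u-\mu(u)$. This gives
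$$\mu(\zeta u)\ls[t^{-p\gamma_2},\mu(s^p)]+t^{-1/2}\mu(s^p)^{1/p'}\int_{h^2}^\infty r^{-\beta}\e^{-\lambda r}\d r.$$
By Lemma \ref{L2}, the second term is $\ls t^{-(\gamma_1\wedge\gamma_2)}$, with an extra factor $\log t$ if $\beta=1$, that is, if $\gamma_1=\gamma_2$. In all cases it is $\ls\sqrt{\xi_t}$. \qed

\section{Proof of Theorem \ref{T2}}

If $p=2$, put $D=d+1$. Take $B(r)=r^\alpha$ if $\alpha>0$, and $B(r)=r/(1+r)$ if $\alpha=0$.

{\bf (a) The space.} Glue finitely or countably many edges $I_j=[0,\ell_j]$ at the origin $o$, and let $\rho$ be the path distance. Let $\mu$ be uniform on $I_j$ with mass $m_j=a_j/\sum_ia_i$. We assume that $\ell_j$ and $a_j$ are non-increasing, that $\ell_1=a_1=1$, and that
\begin{equation}\label{star}
\ell_j^D\le a_j,\qquad\sum_ja_j\le C_0,\qquad\sum_{j:\,\ell_j\ge r}\ell_j\le C_0r^{1-d}\quad(r\le1).
\end{equation}
Let $\hat\EE(f,f)=\mu(f'^2)$. The constants below depend on the star only through $C_0$.

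Since $\mu((f-f(o))^2)\le\hat\EE(f,f)$, the spectral gap is at least $1$. The condition $f(o)=0$ has codimension one and decouples the edges. So the number of eigenvalues below $r^{-2}$ is at most $1+\sum_{\ell_j\ge r}\ell_j/r\ls r^{-d}$, which gives \eqref{A3}. With $g=\rho(o,\cdot)$, path continuity gives $\rho(\hat X_0,\hat X_r)\le3\sup_{a\le r}|g(\hat X_a)-g(\hat X_0)|$. Thus \eqref{BDG} implies \eqref{A2}.

For \eqref{A1}, let $r\le1$, $\|g\|_2=1$ and $f_i=\hat L^i\hat P_rg$. Then $\|f_i\|_2\ls r^{-i}$ and $\|f_i'\|_2\ls r^{-i-1/2}$. On $I_j$ we have $f_i''=f_{i+1}$ and $f_i'(\ell_j)=0$, and the density of $\mu$ is $\gs\ell_j^{D-1}$. Therefore
$$\sup_{I_j}|f_i'|^2\le2\int_0^{\ell_j}|f_i'f_{i+1}|\,\d x\ls\ell_j^{1-D}r^{-2i-3/2}.$$
This gives $|f_0'|\ls r^{-1/2-D/4}$ on the edges with $\ell_j\ge\sqrt r$. On the other edges, the same bound follows by iterating $\lceil D/4\rceil$ times the inequality
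$$\sup_{I_j}|f_i'|\le\ell_j|f_{i+1}(o)|+\ell_j^2\sup_{I_j}|f_{i+1}'|,$$
and using $|f_i(o)|\ls r^{-i-1/4}$, which follows from the Sobolev inequality on $I_1$. Interpolation with $\|f_0'\|_2\ls r^{-1/2}$, together with the spectral gap, proves \eqref{A1} with $\lambda=\frac12$.

{\bf (b) The process.} Starting from the trivial partition $\Pi_0$, construct $\Pi_i$ by splitting one cell at a time. At step $3j-2$, separate $I_j$ from the later edges. At step $3j-1$, bisect $I_j$. At step $3j$, bisect a longest cell contained in $I_1\cup\dots\cup I_j$. Steps that cannot be performed leave the partition unchanged. Let $\lambda_0=0$ and $\lambda_i=i^{2/d'}$ for $i\ge1$, and put
$$P_r=\mu+\sum_{i\ge1}\e^{-r\lambda_i}(\Pi_i-\Pi_{i-1}).$$
This is the semigroup of a hierarchical jump process as in \cite{BGPW}: at rate $\lambda_{i+1}-\lambda_i$, the position is resampled from $\mu$ within its $\Pi_i$-cell. Conditions \eqref{A4} and \eqref{A5} are immediate. The subordinate semigroup $Q_a$ has the same form, with eigenvalues $B(\lambda_i)\asymp i^{2\alpha/d'}$.

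{\bf (c) Fluctuations on one edge.} Put $v_j=j^{-2\alpha/d'}/t$, and call $j$ \emph{good} if $a_j\ge j^{-\theta}/(4t)$. For good $j\ge2$, the $\Pi_j$-cell containing $I_j$ has mass $\gs jm_j\gs1/t$. So $\|\Pi_j1_{I_j}\|_2^2\ls tm_j^2$, and the spectral expansion gives
\begin{equation}\label{occ}
\frac1t\int_0^t\mu(1_{I_j}Q_a1_{I_j})\,\d a\ls m_j^2+t^{-1}\|\Pi_j1_{I_j}\|_2^2+m_jv_j\ls m_j^2.
\end{equation}
The final bound is trivial for $j=1$. In particular, $\E\mu_t(I_j)^2\ls m_j^2$ for all good $j$.

Let $\chi_j$ equal $1$ and $-1$ on the inner and outer halves of $I_j$, and $0$ elsewhere. It is an eigenfunction with eigenvalue $\Lambda=B(\lambda_{3j-1})$, so $\E\mu_t(\chi_j)^2\asymp m_jv_j$. For $b_1<\dots<b_4$, reversibility gives
$$\E\prod_{i=1}^4\chi_j(Y_{b_i})=\e^{-\Lambda(b_2-b_1)-\Lambda(b_4-b_3)}\mu(1_{I_j}Q_{b_3-b_2}1_{I_j}).$$
By \eqref{occ}, $\E\mu_t(\chi_j)^4\ls(m_jv_j)^2$. Hence $\E|\mu_t(\chi_j)|\gs\sqrt{m_jv_j}$.

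Let $\psi_j(x)=\sin(2\pi x/\ell_j)$ on $I_j$, and $\psi_j=0$ elsewhere. The operator $\Pi_{3j-1}$ commutes with the symmetric semigroup $Q_a$. So, given the whole path of $\Pi_{3j-1}$-cells, $Y_a$ has the law of $\mu$ conditioned on its current cell. As $\Pi_{3j-1}\psi_j=\frac2\pi\chi_j$, Jensen's inequality yields
$$\E|\mu_t(\psi_j)|\gs\sqrt{m_jv_j}\qquad\text{for good }j.$$

{\bf (d) Transport.} Let $b=\sum_jb_j1_{I_j}$ be a finite sum over good $j$, with $b_j\ge0$. We have $\mu(\psi_j)=0$ and $\ell_j|\psi_j(x)-\psi_j(y)|\ls\rho(x,y)(1_{I_j}(x)+1_{I_j}(y))$. An optimal coupling therefore gives
$$\sum_jb_j\ell_j|\mu_t(\psi_j)|\ls\W_p(\mu_t,\mu)\big\{\mu_t(b^{p'})^{1/p'}+\mu(b^{p'})^{1/p'}\big\}.$$
By $\E\mu_t(I_j)^2\ls m_j^2$ and Minkowski's inequality, the expression in braces has $L^2(\P)$-norm $\ls\|b\|_{p'}$. Taking expectations and optimizing over $b$, we obtain
\begin{equation}\label{low}
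\big(\E[\W_p(\mu_t,\mu)^2]\big)^{p/2}\gs\sum_{j\text{ good}}m_j\ell_j^p\,(v_j/m_j)^{p/2}.
\end{equation}

{\bf (e) Choice of the star.} The term $j=1$ in \eqref{low} gives $t^{-p\gamma_1}$. For the other exponents, add to $I_1$ a number $N$ of edges of length $\ell$ and weight $a$, as follows:
$$\begin{array}{c|ccc}
&\ell&N&a\\\hline
\gamma_2&t^{-1/D}&1&\ell^D\\
\gamma_3&t^{-1/(D-\theta d)}&\lfloor\ell^{-d}\rfloor&\ell^D\\
\gamma_4&t^{-1/(d-\theta d)}&\lfloor\ell^{-d}\rfloor&\ell^d
\end{array}$$
The last two rows are needed only when $\theta<1$. In each row, \eqref{star} holds with $C_0=2$. The indices $j>\max\{1,N/2\}$ are good and satisfy $v_j\asymp m_j$. So \eqref{low} is $\gs Na\ell^p\asymp t^{-p\gamma_i}$.

If $p=2$ and $d(1-\theta)=2$, take $\ell_j=j^{-1/d}$ and $a_j=\ell_j^{d+1}$ for all $j\ge1$. Then \eqref{star} holds, since $d\ge2$. All $j\le t^{d/3}$ are good, and \eqref{low} is $\gs t^{-1}\sum_{j\le t^{d/3}}j^{-1}\gs t^{-1}\log t$. This proves (1).

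For (2), use the following infinite stars. For $\gamma_2$, take $\ell_j=2^{1-j}$ and $a_j=\ell_j^D$. For $\gamma_3$ and $\gamma_4$, take $\ell_j^d=1/(j\log_2^2(1+j))$, with $a_j=\ell_j^D$ and $a_j=\ell_j^d$ respectively. Condition \eqref{star} holds because $\sum_j\ell_j^d<\infty$. Keep in \eqref{low} the largest good index in the first case, and the good indices comparable to the largest one in the other two. Their lengths, weights and number agree with the table up to powers of $\log t$, and so does $v_j/m_j$ with $1$. This proves (2). \qed

\section{Subordinate stable like processes}

Let $M$ be the closure of a bounded connected smooth domain in $\R^n$, and let $\mu(\d x)=\e^{-V(x)}\d x$ be a probability measure with $V\in C^2(M)$. For $\alpha'\in(0,2)$, let $X_t$ be the jump process with Dirichlet form
$$\EE(f,f)=\iint\frac{(f(x)-f(y))^2}{|x-y|^{n+\alpha'}}\,\mu(\d x)\mu(\d y).$$

\begin{thm}
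Let $p\ge2$ and $B\in{\bf B}^\alpha$ with $\alpha\in(0,1]$. Put
$$\gamma=\min\Big\{\frac12,\ \frac1n+\frac1p,\ \frac1{(n-\alpha\alpha')^+}\Big\}.$$
If exactly one term attains the minimum, then there is a constant $c$ such that
$$\sup_{x\in M}\big(\E^x[\W_p(\mu_t^B,\mu)^p]\big)^{2/p}\le ct^{-2\gamma},\qquad t\ge3.$$
Otherwise the same bound holds with an additional power of $\log t$, and this power is $1$ when $p=2$.
\end{thm}

\begin{proof}
The geodesic distance on $M$ is comparable to the Euclidean one. Take $\hat L=\Delta-\nabla V\cdot\nabla$ with the Neumann condition. It is verified in \cite[Section 6.1]{W}, using \cite{CK}, that $(A_1)$ and \eqref{A5} hold with $\beta=\frac12+\frac{n(p-2)}{4p}$, $d=n$ and $d'=2n/\alpha'$, and that $p_1^B$ is bounded. Thus $D=n$ and $\theta=1\wedge(\alpha\alpha'/n)$. Apply \eqref{start} with $q=p$.
\end{proof}

For example, when $n=5$, $\alpha=\alpha'=1$ and $p=4$, the bound on the mean square distance improves from $t^{-4/13}$ in \cite{W} to $t^{-1/2}$.

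\begin{thebibliography}{99}
\bibitem{AST} L. Ambrosio, F. Stra, D. Trevisan, \emph{A PDE approach to a 2-dimensional matching problem}, Probab. Theory Related Fields 173 (2019).
\bibitem{BGPW} A. Bendikov, A. Grigor'yan, C. Pittet, W. Woess, \emph{Isotropic Markov semigroups on ultra-metric spaces}, Russian Math. Surveys 69 (2014).
\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, \emph{Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$}, Mat. Sb. 73 (1967).
\bibitem{BL} E. Boissard, T. Le Gouic, \emph{On the mean speed of convergence of empirical and occupation measures in Wasserstein distance}, Ann. Inst. H. Poincar\'e Probab. Stat. 50 (2014).
\bibitem{CK} Z.-Q. Chen, T. Kumagai, \emph{Heat kernel estimates for stable-like processes on $d$-sets}, Stochastic Process. Appl. 108 (2003).
\bibitem{C} T. Coulhon, \emph{Dimension \`a l'infini d'un semi-groupe analytique}, Bull. Sci. Math. 114 (1990).
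\bibitem{DSS} S. Dereich, M. Scheutzow, R. Schottstedt, \emph{Constructive quantization: approximation by empirical measures}, Ann. Inst. H. Poincar\'e Probab. Stat. 49 (2013).
\bibitem{FG} N. Fournier, A. Guillin, \emph{On the rate of convergence in Wasserstein distance of the empirical measure}, Probab. Theory Related Fields 162 (2015).
\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{GT} M. Goldman, D. Trevisan, \emph{Convergence of asymptotic costs for random Euclidean matching problems}, arXiv:2009.04128.
\bibitem{vH} R. van Handel, \emph{On the subgaussian comparison theorem}, arXiv:2512.18588.
\bibitem{L} M. Ledoux, \emph{On optimal matching of Gaussian samples}, Zap. Nauchn. Sem. POMI 457 (2017).
\bibitem{PP} G. Pag\`es, F. Panloup, \emph{Convergence rate of the occupation measure of classes of ergodic processes toward their invariant distribution in mean Wasserstein distance}, arXiv:2605.05986.
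\bibitem{SWWZ} R. L. Schilling, J. Wang, B. Wu, J.-X. Zhu, \emph{Convergence rates for the $p$-Wasserstein distance of the empirical measures of an ergodic Markov process}, arXiv:2512.22935.
\bibitem{S} Q.-M. Shao, \emph{Maximal inequalities for partial sums of $\rho$-mixing sequences}, Ann. Probab. 23 (1995), 948--965.
\bibitem{W} F.-Y. Wang, \emph{Wasserstein convergence rate for empirical measures of Markov processes}, arXiv:2309.04674.
\bibitem{W'} F.-Y. Wang, \emph{Asymptotics in Wasserstein distance for empirical measures of Markov processes}, arXiv:2411.12996.
\bibitem{WW} F.-Y. Wang, B. Wu, \emph{Wasserstein convergence for empirical measures of subordinated diffusions on Riemannian manifolds}, Potential Anal. 59 (2023).
\bibitem{WWZ} F.-Y. Wang, B. Wu, J.-X. Zhu, \emph{Sharp $L^q$-convergence rate in $p$-Wasserstein distance for empirical measures of diffusion processes}, arXiv:2408.09116.
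\bibitem{WZ} F.-Y. Wang, J.-X. Zhu, \emph{Limit theorems in Wasserstein distance for empirical measures of diffusion processes on Riemannian manifolds}, Ann. Inst. H. Poincar\'e Probab. Stat. 59 (2023).
\end{thebibliography}
\end{document}
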